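\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\qed}{\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathcal C}}
\newcommand{\Cov}{\mathop{\rm Cov}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\EV}{\mathbf{E}}
\newcommand{\PV}{\mathbf{P}}
\newcommand{\Pq}{{\mathtt P}}
\newcommand{\Eq}{{\mathtt E}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lmm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rmk}{Remark}[section]

\title{A short proof of the speed formula for random walks on
Galton--Watson trees with random conductances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gantert, M\"uller, Popov and Vachkovskaia showed that the random walk on a
Galton--Watson tree with random conductances of finite mean has a
deterministic, strictly positive speed, and they expressed this speed through
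effective conductances. We give a short, self-contained proof which needs
neither regeneration points nor bi-infinite paths. The speed is deterministic
because it is a function of each of two independent halves of the tree. A
symmetric form of the formula makes its positivity evident.
\\[.3cm]\textbf{Keywords:} speed, Galton--Watson tree, random conductances,
effective conductance, stationarity
\\[.3cm]\textbf{AMS subject classifications:} 60K37, 60J80
\end{abstract}

\section{Introduction}

This note concerns the law of large numbers for the random walk $(X_n)$ on a
Galton--Watson tree without leaves, whose edges carry independent conductances
with laws that may depend on the degrees of the endpoints. Write $|X_n|$ for
the distance of the walk from the root. The main result of Gantert, M\"uller,
Popov and Vachkovskaia~\cite{GMPV} says that, when the mean conductance is
finite, $|X_n|/n$ converges to a positive constant given by a formula in terms
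of effective conductances. We prove this again, see Theorem~\ref{t_speed}, and
recover their comparison with simple random walk in Theorem~\ref{t_compare}.
Our only outside tools are Birkhoff's ergodic theorem, L\'evy's martingale
convergence theorem, and the series and parallel laws.

The speed of simple random walk on Galton--Watson trees was found by Lyons,
Pemantle and Peres~\cite{LPP}; see also~\cite[Chapter~17]{LP}. The proof
in~\cite{GMPV} extends their method. It shows that the shift on bi-infinite
paths in trees is ergodic, by cutting the path and the tree into slabs at
regeneration points. Because of the dependence on the degrees, the slabs are
not independent, and a second selection among the regeneration points is
required. Transience comes from percolation, and positivity from a separate
comparison of networks. Later work on the model, such as~\cite{GN21}, relies
on this proof. The model also fits into the theory of unimodular random
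networks of Aldous and Lyons~\cite{AL}, where Gurel-Gurevich and
Hen~\cite[Corollary~5.8]{GH} recently gave a general formula for the speed on
trees in terms of the limiting end of the walk. That formula takes ergodicity
and transience as hypotheses, so it leaves them to be proved for the model at
hand.

We work throughout with one edge and the two independent halves of the tree
that it joins. Transience follows by comparing the probabilities of lying
beyond this edge from its two endpoints. The same probabilities, at infinite
time, give the formula and its positivity. In place of the regeneration
argument, we observe that the speed can be read off from either half alone, so
that it is independent of itself.

Several ingredients are borrowed, although we prove all of them. The stationary
measure and the escape probabilities~\eqref{theta} are those of~\cite{GMPV}.
Counting steps with a sign relative to an end goes back, in this setting,
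to~\cite{LPP}, where the end is that of a second walk; like~\cite{GH}, we use
the end of the walk itself. The first half of the proof of Lemma~\ref{l_const}
is a standard argument for stationary Markov chains. Its second half adapts a
use of independent subtrees known from proofs of ergodicity along the harmonic
ray, see~\cite[Proposition~5.2]{LPP} and~\cite{CLG}. The proof of transience is
a mass transport in the spirit of~\cite{H} and~\cite{AL}.

Section~\ref{s_model} defines the model and establishes transience.
Section~\ref{s_env} contains two lemmas on the tree as seen from the walk. The
results are stated in Section~\ref{s_results} and proved in
Section~\ref{s_proofs}, and Section~\ref{s_open} lists two questions.

\section{The model}\label{s_model}

Fix an offspring law $(p_k)_{k\ge1}$ on the positive integers with $p_1<1$.
(In~\cite{GMPV} its mean is assumed finite; we do not need this.) For
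$k,m\geq1$ fix a law $\mu_{k,m}=\mu_{m,k}$ on $(0,\infty)$ with mean
$\gamma_{k,m}$, and put $\gamma=\sum_{k,m}p_kp_m\gamma_{k,m}$. A \emph{weighted
Galton--Watson tree} is a Galton--Watson tree with this offspring law in which,
given the tree, the edges have independent conductances $\xi(x,y)$, with law
$\mu_{k,m}$ when $x$ and $y$ have $k$ and $m$ children. Given the number of
children of the root, the subtrees rooted at them are independent weighted
Galton--Watson trees.

Let $T^-$ and $T^+$ be independent weighted Galton--Watson trees, with roots
$o$ and $w$. Join $o$ to $w$ by an edge whose conductance $\xi_0$, given $T^-$
and $T^+$, has law $\mu_{k,m}$, where $k$ and $m$ are the numbers of children
of $o$ and $w$. The resulting weighted tree $T$, with root $o$, is the
\emph{augmented} tree of~\cite{GMPV}. We write $\IP,\IE$ for probability and
expectation, so that $\IE\xi_0=\gamma$. For neighbours $x\sim y$, let
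$T_{x\to y}$ be the component of $y$ after the edge $\{x,y\}$ is deleted. For
$z\sim o$, the \emph{branch} $T_z^*$ consists of $T_{o\to z}$ and the edge
$\{o,z\}$, and is rooted at~$o$.

Functions of a weighted tree together with some of its vertices are always
taken to be measurable and invariant under isomorphisms. For every such
$F\ge0$,
\begin{align}
 \IE F(T,o,w)&=\IE F(T,w,o),\label{flip}\\
 \IE F(T,o,w)&=\IE\Big[\frac1{\deg o}\sum_{z\sim o}F(T,o,z)\Big].\label{rot}
\end{align}
The first identity holds because the construction is symmetric in the two
halves. The second holds because, given $\deg o$, the branches at $o$,
including $T_w^*$, are i.i.d.

Let $\pi_x=\sum_{y\sim x}\xi(x,y)$. The random walk $(X_n)_{n\geq0}$ steps from
$x$ to $y\sim x$ with probability $\xi(x,y)/\pi_x$. For fixed $T$, we denote by
$\Pq_x,\Eq_x$ its law and expectation when $X_0=x$, and by $\tau_y$ the hitting
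time of $y$.

The \emph{effective conductance} $\C(H)$ of a rooted weighted tree $H$ is the
total conductance at its root, multiplied by the probability that the walk on
$H$ started at the root never returns there. Thus $\C(H)$ is finite, and it is
positive exactly when this walk is transient. If the root is joined to subtrees
$H_i$ by edges of conductance $c_i$, the series and parallel
laws~\cite[Chapter~2]{LP} state that
\begin{equation}\label{sp}
 \C(H)=\sum_i\frac{c_i\,\C(H_i)}{c_i+\C(H_i)}.
\end{equation}
In particular, with $A=\C(T^-)$ and $B=\C(T^+)$,
\begin{equation}\label{AB}
 \C(T_w^*)=\frac{\xi_0B}{\xi_0+B},\qquad
 \C(T)=\sum_{z\sim o}\C(T_z^*)=A+\C(T_w^*).
\end{equation}

\begin{prop}\label{p_trans}
We have $A,B>0$ $\IP$-a.s. In particular, the walk on $T$ is transient.
\end{prop}

\noindent\textit{Proof.}
For $0<s<1$, let $N$ be an independent geometric time, with $N\geq n$ having
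probability $s^n$, and set $\theta_s(x,y)=\Pq_x[X_N\in T_{x\to y}]$. Split the
event $\{\tau_w\le N\}$ according to the half of the tree that contains $X_N$.
The strong Markov property at $\tau_w$ and the lack of memory of $N$ give
\[
 \Pq_o[\tau_w\le N]\le\theta_s(o,w)+\theta_s(w,o).
\]
Since $\sum_{z\sim o}\theta_s(o,z)\le1$, it follows from \eqref{flip} and
\eqref{rot} that
\[
 \IE\,\Pq_o[\tau_w\le N]\le2\,\IE\,\theta_s(o,w)\le\IE\Big[\frac2{\deg o}\Big]
 =\sum_k\frac{2p_k}{k+1}<1 .
\]
Letting $s\uparrow1$ yields $\IE\,\Pq_o[\tau_w<\infty]<1$. A recurrent walk
visits every vertex, so $\C(T)>0$ with positive probability. By~\eqref{AB},
$q:=\IP[A=0]=\IP[B=0]$ is less than~$1$. By~\eqref{sp}, $A=0$ exactly when all
subtrees of $T^-$ rooted at children of $o$ have effective conductance~$0$.
Hence $q=\sum_kp_kq^k\le p_1q+(1-p_1)q^2$, so $q\le q^2$ and $q=0$.
\qed

\section{Environment observed by the particle}\label{s_env}

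From now on, $\gamma<\infty$. Define $\PV,\EV$ by first choosing $T$ with
density $\pi_o/(\gamma\deg o)$ with respect to $\IP$, and then running the walk
from~$o$. By~\eqref{rot}, for $F\ge0$,
\begin{equation}\label{step}
 \EV F(T,X_0,X_1)
 =\frac1\gamma\IE\Big[\frac1{\deg o}\sum_{z\sim o}\xi(o,z)F(T,o,z)\Big]
 =\frac1\gamma\IE\big[\xi_0F(T,o,w)\big].
\end{equation}
Taking $F=1$ shows that $\PV$ is a probability measure. The density is
positive, so ``$\PV$-a.s.''\ means the same as ``$\Pq_o$-a.s.\ for
$\IP$-almost every $T$''.

\begin{lmm}\label{l_stat}
For every $\Phi\ge0$, the expectation $\EV\Phi(T,X_n,X_{n+1},\ldots)$ does not
depend on~$n$.
\end{lmm}

\noindent\textit{Proof.}
By \eqref{step} and \eqref{flip}, $\EV f(T,X_1)=\EV f(T,X_0)$ for all $f\geq0$.
Take $f(T,x)=\Eq_x\Phi(T,X_n,X_{n+1},\ldots)$ and use the Markov property.
\qed

The next lemma replaces the regeneration argument. By a \emph{function of the
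path alone} we mean a measurable function of a sequence of vertices that is
unchanged when the vertices are renamed.

\begin{lmm}\label{l_const}
Let $V$ be a bounded function of the path alone such that
$V(x_0,x_1,\ldots)=V(x_1,x_2,\ldots)$. Then $V=V(X_0,X_1,\ldots)$ is
$\PV$-a.s.\ constant.
\end{lmm}

\noindent\textit{Proof.}
Put $h(T,x)=\Eq_xV$. By the Markov property,
$h(T,X_n)=\Eq_o[V\mid X_0,\ldots,X_n]$, and by L\'evy's theorem these
conditional expectations converge a.s.\ to~$V$. Hence
$\EV|V-h(T,X_n)|\to0$. By Lemma~\ref{l_stat} this expectation does not depend
on $n$, so
\begin{equation}\label{Vh}
 V=h(T,o)\qquad\text{$\Pq_o$-a.s., for $\IP$-almost every $T$.}
\end{equation}

For a transient rooted weighted tree $H$, let $g(H)$ be the mean of $V$ for the
walk on $H$ started at the root and conditioned never to return there. Consider
the events
\begin{align*}
 D^-&=\{X_n\in T^-\setminus\{o\}\text{ for all }n\ge1\},\\
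 D^+&=\{X_1=w,\ X_n\in T^+\setminus\{w\}\text{ for all }n\ge2\}.
\end{align*}
Both have positive $\Pq_o$-probability, by Proposition~\ref{p_trans}. Adding
the edge $\{o,w\}$ changes the transition probabilities within $T^\pm$ only at
the root, where it multiplies them all by the same factor. Therefore, given
$D^-$, the path $(X_n)_{n\ge0}$ is the conditioned walk on $T^-$, and given
$D^+$, the path $(X_{n+1})_{n\ge0}$ is the conditioned walk on $T^+$. Averaging
\eqref{Vh} over each of the two events, we obtain
\[
 g(T^-)=h(T,o)=g(T^+)\qquad\IP\text{-a.s.}
\]
Since $T^-$ and $T^+$ are independent under $\IP$, the variable $h(T,o)$ is
independent of itself, and thus a.s.\ constant. By~\eqref{Vh}, so is~$V$.
\qed

\section{Main results}\label{s_results}

The following statement contains Theorems~4.1 and~4.2 of~\cite{GMPV}.

\begin{theo}\label{t_speed}
Let $\gamma<\infty$. For $\IP$-almost every $T$ we have $|X_n|/n\to v$
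$\Pq_o$-a.s., where $v$ is the constant
\begin{align}
 v&=1-\frac2\gamma\,\IE\Big[\xi_0\frac{\C(T_w^*)}{\C(T)}\Big]\label{v1}\\
  &=\frac1\gamma\,\IE\Big[\Big(\frac1A+\frac1{\xi_0}+\frac1B\Big)^{-1}\Big].
  \label{v2}
\end{align}
In particular, $v>0$.
\end{theo}

\begin{rmk}
Let $\IE_k$ denote expectation given $\deg o=k+1$, under which the branches at
$o$ are i.i.d. Conditioning on $\deg o$ in \eqref{v1} gives the two other forms
stated in~\cite{GMPV}:
\begin{align*}
 v&=\sum_kp_k\Big(1-\frac2\gamma\,
   \IE_k\Big[\xi_0\frac{\C(T_w^*)}{\C(T)}\Big]\Big)\\
  &=\sum_kp_k\Big(1-\frac2{(k+1)\gamma}\,
   \IE_k\Big[\sum_{z\sim o}\xi(o,z)\frac{\C(T_z^*)}{\C(T)}\Big]\Big).
\end{align*}
\end{rmk}

The comparison with the speed $v_{SRW}=\sum_kp_k\frac{k-1}{k+1}$ of simple
random walk, which is Theorem~4.4 of~\cite{GMPV}, is a quick consequence. The
separate result of~\cite{GMPV} on conductances with infinite mean is not
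treated here.

\begin{theo}\label{t_compare}
Let $\gamma<\infty$.
\begin{itemize}
\item[(i)] With the covariance taken under $\IP$,
\[
 v=v_{SRW}-\frac2\gamma\Cov\Big(\xi_0,\frac{\C(T_w^*)}{\C(T)}\Big).
\]
\item[(ii)] If $\gamma_{k,m}=\gamma$ for all $k,m$ and $\xi_0$ is not a.s.\
constant, then $v<v_{SRW}$.
\end{itemize}
\end{theo}

\section{Proofs}\label{s_proofs}

\noindent\textit{Proof of Theorem~\ref{t_speed}.}
By transience, the walk eventually stays on one side of each edge. Put an arrow
on every edge, pointing to that side. Let $\Delta_n=1$ if the step from $X_n$
to $X_{n+1}$ follows the arrow and $\Delta_n=-1$ otherwise, and let
$S_n=\Delta_0+\cdots+\Delta_{n-1}$.

\smallskip
\noindent\emph{Step 1: convergence of $S_n/n$.}
We have $\Delta_n=1$ exactly when the path $(X_n,X_{n+1},\ldots)$ crosses its
first edge an odd number of times. So $\Delta_n$ is a fixed function of this
path alone, and $(\Delta_n)$ is stationary under $\PV$ by Lemma~\ref{l_stat}.
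By Birkhoff's theorem, the averages of a bounded stationary sequence converge
a.s.\ to a limit with the same mean. Lemma~\ref{l_const}, applied to
$V=\limsup S_n/n$, shows that here the limit is constant. Thus
\begin{equation}\label{Sn}
 \frac{S_n}{n}\to v:=\EV\Delta_0\qquad\PV\text{-a.s.}
\end{equation}

\smallskip
\noindent\emph{Step 2: the value of $v$.}
For $x\sim y$ let $\theta(x,y)=\Pq_x[X_n\in T_{x\to y}\text{ for all large }n]$.
Let $G$ be the expected number of visits to $o$ under $\Pq_o$. Decomposing at
the last visit to $o$ and using the definition of $\C$, we get for $z\sim o$
\[
 \theta(o,z)=G\,\frac{\xi(o,z)}{\pi_o}\,\Pq_z[\tau_o=\infty]
 =\frac G{\pi_o}\,\C(T_z^*).
\]
These probabilities sum to $1$. Hence, by~\eqref{AB} and by the same
computation at~$w$,
\begin{equation}\label{theta}
 \theta(o,w)=\frac{\C(T_w^*)}{\C(T)}=\frac{\xi_0B}{AB+\xi_0A+\xi_0B},
 \qquad
 \theta(w,o)=\frac{\xi_0A}{AB+\xi_0A+\xi_0B}.
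\end{equation}
Now $\Delta_0=-1$ means that the walk ends up in $T_{X_1\to X_0}$. By the
Markov property, \eqref{step} and \eqref{flip},
\[
 \PV[\Delta_0=-1]=\EV\,\theta(X_1,X_0)=\frac1\gamma\IE\big[\xi_0\theta(w,o)\big]
 =\frac1\gamma\IE\big[\xi_0\theta(o,w)\big].
\]
Since $v=1-2\PV[\Delta_0=-1]$, this gives \eqref{v1}, and also
\[
 v=\frac1\gamma\IE\big[\xi_0\big(1-\theta(o,w)-\theta(w,o)\big)\big]
 =\frac1\gamma\IE\Big[\frac{\xi_0AB}{AB+\xi_0A+\xi_0B}\Big],
\]
which is \eqref{v2}. By Proposition~\ref{p_trans}, $v>0$.

\smallskip
\noindent\emph{Step 3: from $S_n$ to $|X_n|$.}
The walk visits each vertex finitely often, so exactly one arrow leaves each
vertex. Following the arrows from $o$ produces a ray $o=y_0,y_1,\ldots$ with
$|y_j|=j$. The walk visits every $y_j$; let $t_j$ be the time of the first
visit. Up to time $t_j$, each of the $j$ edges between $o$ and $y_j$ is crossed
once more along its arrow than against it, and every other edge is crossed
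equally often in both directions. So $S_{t_j}=j$, and \eqref{Sn} gives
$j/t_j\to v$. Since $v>0$, it follows that $t_{j+1}/t_j\to1$. For
$t_j\le n<t_{j+1}$ we therefore have $j/n\to v$ and
$\big||X_n|-j\big|\le t_{j+1}-t_j=o(n)$. Hence $|X_n|/n\to v$, $\PV$-a.s.
\qed

\noindent\textit{Proof of Theorem~\ref{t_compare}.}
Since $\sum_{z\sim o}\theta(o,z)=1$, identity \eqref{rot} gives
$\IE\,\theta(o,w)=\sum_kp_k/(k+1)$, that is, $v_{SRW}=1-2\IE\,\theta(o,w)$.
Subtracting this from \eqref{v1} proves~(i).

For (ii), write $\theta(o,w)=r(\xi_0)$, where $r(t)=tB/(AB+tA+tB)$ is bounded,
strictly increasing, and determined by $T^-$ and $T^+$. Given these two trees,
$\xi_0$ has mean~$\gamma$. Therefore
\[
 \Cov\big(\xi_0,r(\xi_0)\big)
 =\IE\big[(\xi_0-\gamma)\big(r(\xi_0)-r(\gamma)\big)\big]>0,
\]
and (ii) follows from (i).
\qed

\section{Open questions}\label{s_open}

\begin{itemize}
\item[1.] Our argument gives no rate of convergence. A central limit theorem
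for random walks on weighted Galton--Watson trees is proved in~\cite{GN24} by
means of regeneration times. Can it be obtained directly from the stationary
sequence $(\Delta_n)$?
\item[2.] For the $\lambda$-biased walk, the speed was expressed through
effective conductances by A\"{\i}d\'ekon~\cite{A}. The bias distinguishes the
two ends of an edge, so \eqref{flip} does not apply as it stands. Does his
formula have a proof along the lines above?
\end{itemize}

\end{document}
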